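\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Split, Slice and Compare:\\A Short Proof of Optimal Sampling Over Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimization of an increasing functional of the {\it age-of-information} (AoI) over a noisy channel is revisited. Arafa, Banawan, Seddik and Poor showed that a {\it threshold} sampling policy is optimal under {\it infinite incremental redundancy} (IIR) coding, and that a {\it zero-wait} policy is optimal under {\it fixed redundancy} (FR) coding. The FR result concerns infinitely many coupled waiting times, and has been approached through Lagrange multipliers and through dynamic programming.

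We prove it with one exchange of integrals and two comparisons of averages of a monotone function. No derivatives, convexity, multipliers or value functions are used. Both theorems of Arafa et al.\ are recovered in full, for any non-decreasing age-penalty. Changing a single step extends the argument to causal policies and random delays.
\end{abstract}

\section{Introduction}

A sensor that reports to a remote estimator must decide how long to stay idle before taking each sample. When the estimation error grows with the {\it age-of-information} (AoI), this decision amounts to minimizing an average {\it age-penalty}. Arafa, Banawan, Seddik and Poor \cite{arafa} study this problem for quantized samples of an Ornstein-Uhlenbeck (OU) process under two coding schemes. With infinite incremental redundancy (IIR), the same sample is pursued until it is decoded. With fixed redundancy (FR), a sample that fails is replaced by a new one, and the sensor may wait before {\it every} attempt. Our aim is a simpler proof of their optimality theorems, chiefly the one for FR \cite[Theorem~2]{arafa}.

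Earlier work falls into two groups. In the first, every sample is delivered after a random delay. Reference \cite{sun} shows that waiting can reduce a general age-penalty, and \cite{sun-cyr} characterizes the optimal policy by a threshold. As noted in \cite{arafa}, the IIR theorem can be deduced from \cite{sun-cyr}. In the second group, samples can be lost. Threshold policies for a slotted system are derived in \cite{klugel}, and several processes sharing an erasure channel are treated in \cite{banawan}.

The closest works are \cite{arafa} itself and that of Pan, Bedewy, Sun and Shroff \cite{pan}. The FR proof in \cite{arafa} relies on convexity, attaches a multiplier to each of the infinitely many waiting times, subtracts consecutive stationarity conditions, and applies complementary slackness. The optimal average is then located through the monotonicity of an auxiliary value function. Reference \cite{pan} extends the result to random two-way delays. It verifies that the value function of the proposed policy solves a Bellman equation, and shows that this solution is unique under a contraction assumption.

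In this work, we replace these arguments by one observation: {\it the epochs in which the total wait exceeds a given level are those with the most failures.} Waiting after a failure therefore prolongs exactly the epochs in which extra time is most expensive. Our contributions are as follows:
\begin{itemize}
\item A direct proof of the FR theorem, in which one chain of inequalities settles all the waiting times at once (Appendix~\ref{app_fr}).
\item A one-line bound on the zero-wait average, which isolates the only place where the geometric law of the number of attempts is needed.
\item An extension to the single-epoch problem of \cite{pan}, without its contraction assumption.
\end{itemize}

The individual tools are not new. The auxiliary problem is that of Dinkelbach \cite{dinkelbach}, as used in \cite{arafa}. That the waiting times affect the penalty only through their sum is pointed out in \cite[Lemma~1]{banawan}. Integrating a marginal cost until it changes sign is standard in optimal replacement \cite{aven}, and our comparison of a tail average with a full average is the simplest case of Chebyshev's association inequality \cite[Section~2.17]{hlp}. What we add is their combination into a proof of the FR theorem. The only result invoked without proof is the Fubini-Tonelli theorem.

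\section{System Model}

\subsection{Coding Schemes}

We use the single-epoch formulation in which the theorems of \cite{arafa} are stated. An {\it epoch} runs from one successful decoding to the next. It starts with some AoI $A$, and consists of a total transmission and processing time $T$ and a total waiting time $V$. The AoI is $A+t$ after $t$ time units of the epoch. Only $V$ is controlled.

For IIR, let $\overline{Y}$ and $Y$ be the channel delays of the previous and current samples, which are independent and identically distributed (i.i.d.). A policy is a measurable function $w(\cdot)\geq0$, and
\begin{align}
A=\overline{Y},\qquad T=Y,\qquad V=w\left(\overline{Y}\right).
\end{align}

For FR, each attempt lasts $\bar{n}>0$ time units and succeeds independently with probability $p_0\in(0,1]$. The number of attempts $M$ thus satisfies $\Prob(M=k)=p_0(1-p_0)^{k-1}$, $k\geq1$. A policy is a sequence $\{w_j\geq0\}$, where $w_j$ is the wait before attempt $j$, and
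\begin{align}
A=\bar{n},\qquad T=M\bar{n},\qquad V=w_1+\dots+w_M.
\end{align}

\subsection{Age-Penalty}

Let $g:[0,\infty)\to\mathbb{R}$ be non-decreasing. This includes the differentiable increasing penalties of \cite{arafa}, and in particular the mean square error derived there for the OU process. The problem is to choose the policy that solves
\begin{align} \label{opt_ratio}
\min\quad\frac{\E\left[\int_0^{T+V}g(A+t)\,dt\right]}{\E[T+V]}.
\end{align}
For a real parameter $\lambda$, the auxiliary problem is
\begin{align} \label{opt_aux}
\min\quad J_\lambda(V)\triangleq\E\left[\int_0^{T+V}\big(g(A+t)-\lambda\big)\,dt\right].
\end{align}
So that these problems are meaningful, we take $0<\E[T]<\infty$ and $\E[V]<\infty$, and assume that the zero-wait penalty $J_0(0)$ is finite.\footnote{If $J_0(0)=\infty$, then every policy has infinite penalty. Since $g\geq g(0)$ and $\E[T+V]<\infty$, the negative parts of all integrands below are integrable, which justifies each exchange of expectation and integration. Expectations may equal $+\infty$, and $0\cdot\infty=0$.}

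\section{Optimal Sampling Policies}

Splitting the integral in (\ref{opt_aux}) at $t=T$ gives the net cost of waiting:
\begin{align} \label{eq_split}
J_\lambda(V)-J_\lambda(0)=\E\left[\int_0^V\big(g(A+x+T)-\lambda\big)\,dx\right].
\end{align}
In words, all waiting may be charged at the end of the epoch, wherever it actually occurs.

For a non-decreasing function $F$, we write
\begin{align} \label{eq_inverse}
\left[F^{-1}(\lambda)\right]^+\triangleq\inf\{x\geq0:~F(x)\geq\lambda\}.
\end{align}
This agrees with the expression $\max(F^{-1}(\lambda),0)$ of \cite{arafa} whenever the ordinary inverse exists at $\lambda$. The statements on problem (\ref{opt_aux}) below apply to every $\lambda$ for which the threshold in question is finite, as is implicit in \cite{arafa}.

\subsection{The IIR Scheme}

We begin with \cite[Theorem~1]{arafa}, where each epoch involves a single decision. Its proof, in Appendix~\ref{app_iir}, is the usual sign-change argument and is included for completeness.

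\begin{theorem} \label{thm_iir}
For IIR, let $G_{\bar{y}}(x)\triangleq\E[g(\bar{y}+x+Y)]$. Problem (\ref{opt_aux}) is solved by
\begin{align}
w^*(\bar{y})=\left[G_{\bar{y}}^{-1}(\lambda)\right]^+.
\end{align}
\end{theorem}

\subsection{The FR Scheme}

The difficulty with FR is that $V$ and $T$ are dependent. One cannot simply move all the waiting to the start of the epoch, because $V$ is not known at that time. However, both $V$ and $T$ are non-decreasing functions of $M$, so the dependence can only increase the cost in (\ref{eq_split}). This yields the main result, \cite[Theorem~2]{arafa}, which we prove in Appendix~\ref{app_fr}.

\begin{theorem} \label{thm_fr}
For FR, let $G(x)\triangleq\E[g(\bar{n}+x+M\bar{n})]$. Problem (\ref{opt_aux}) is solved by
\begin{align} \label{eq_policy}
w_1^*=\left[G^{-1}(\lambda)\right]^+,\qquad w_j^*=0,\quad j\geq2.
\end{align}
Moreover, the optimal value of problem (\ref{opt_ratio}) is
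\begin{align}
\lambda_{FR}^*=\E\left[\frac{1}{\bar{n}}\int_{M\bar{n}}^{(M+1)\bar{n}}g(t)\,dt\right].
\end{align}
It satisfies $\left[G^{-1}(\lambda_{FR}^*)\right]^+=0$ and is attained by the zero-wait policy.
\end{theorem}

When $g$ is strictly increasing, the proofs also show that the solutions in both theorems are unique, apart from waiting times that are used with probability zero.

\begin{remark}
Our proof of (\ref{eq_policy}) works for any law of $M$, but the optimality of zero-wait does not hold in that generality. Take $g(t)=t$ and $\bar{n}=1$, and let $M$ equal $1$ or $11$ with probabilities $0.9$ and $0.1$. Zero-wait gives an average penalty of $4.25$, whereas a single initial wait $w_1=1$ gives $4$. Thus, the last inequality in the FR proof of \cite{arafa}, which is attributed there to the monotonicity of $g$, also requires a property of the law of $M$. Equation (\ref{eq_zero_wait}) below supplies this step.
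\end{remark}

\section{Causal Policies and Random Delays}

We now show that the argument is not tied to constant delays or deterministic policies. This section is not needed for Theorems~\ref{thm_iir} and~\ref{thm_fr}.

Following \cite{pan}, let attempt $j$ have a forward delay $Y_j\geq0$, and let the feedback that precedes it have a delay $X_j\geq0$. The forward delays, the feedback delays and the decoding outcomes form three mutually independent i.i.d.\ sequences. We start the clock when the acknowledgment of the previous success arrives, and condition on the AoI $A=a$ at that instant. The penalty accrued earlier does not depend on the waiting times of the current epoch. Then
\begin{align}
T=Y_1+\sum_{k=2}^M(X_k+Y_k),\qquad V=W_1+\dots+W_M.
\end{align}
A policy is {\it causal} if each wait $W_j\geq0$ is a measurable function of the delays and outcomes that precede attempt $j$, and of independent randomization. We keep the finiteness assumptions stated after (\ref{opt_aux}). The next lemma is proved in Appendix~\ref{app_causal}.

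\begin{lemma} \label{thm_causal}
Let $G_a(x)\triangleq\E[g(a+x+T)]$. Among all causal policies, problem (\ref{opt_aux}) is solved by $W_1=\left[G_a^{-1}(\lambda)\right]^+$ and $W_j=0$, $j\geq2$.
\end{lemma}

This is the single-epoch rule in \cite[Theorem~1]{pan}. It is obtained here without the boundedness and contraction conditions of \cite[Assumption~1]{pan}.

\section{Conclusions and Extensions}

The sampling theorems of \cite{arafa} have been derived from the identity (\ref{eq_split}), which charges all waiting at the end of the epoch. For FR, waiting after a failure is unhelpful because it is charged to the longest epochs. Waiting after a success is unhelpful because its marginal cost is at least $G(0)$, which is no smaller than the zero-wait average.

We have worked with the single-epoch problems throughout. The reduction of history-dependent infinite-horizon problems to one epoch, and the sampling-rate constraint, are treated in \cite{pan} and are not re-derived here. It would be interesting to find a similar argument for signal-dependent sampling, where the error is no longer a monotone function of the AoI.

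\appendix

\subsection{Proof of Theorem~\ref{thm_iir}} \label{app_iir}

Since $Y$ is independent of $\overline{Y}$, the right hand side of (\ref{eq_split}) conditioned on $\overline{Y}=\bar{y}$ is
\begin{align}
\int_0^{w(\bar{y})}\big(G_{\bar{y}}(x)-\lambda\big)\,dx.
\end{align}
The integrand is negative for $x<w^*(\bar{y})$ and non-negative for $x>w^*(\bar{y})$, so $w^*(\bar{y})$ minimizes the integral. For strictly increasing $g$, the integrand is positive beyond $w^*(\bar{y})$ and the minimizer is unique. The policy is admissible because $w^*(\bar{y})=\max(w^*(0)-\bar{y},0)$ is continuous and bounded. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm_fr}} \label{app_fr}

\subsubsection{The auxiliary problem}

Fix a policy and a level $x\geq0$. Since $V=w_1+\dots+w_M$ is non-decreasing in $M$, the event $\{V>x\}$ is either empty or a tail $\{M\geq j\}$. Every value of $g(\bar{n}+x+M\bar{n})$ on such a tail is at least as large as every value off it. Its average over the tail is therefore at least its overall average $G(x)$, and so
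\begin{align} \label{eq_tail}
\E\left[g(\bar{n}+x+M\bar{n})\,\one_{\{V>x\}}\right]\geq G(x)\,\Prob(V>x).
\end{align}
Let $\tau=\left[G^{-1}(\lambda)\right]^+$. Exchanging expectation and integration in (\ref{eq_split}), and applying (\ref{eq_tail}), gives
\begin{align}
J_\lambda(V)-J_\lambda(0)&=\int_0^\infty\E\left[\big(g(\bar{n}+x+M\bar{n})-\lambda\big)\one_{\{V>x\}}\right]dx \nonumber\\
&\geq\int_0^\infty\big(G(x)-\lambda\big)\,\Prob(V>x)\,dx \nonumber\\
&\geq\int_0^\tau\big(G(x)-\lambda\big)\,dx. \label{eq_chain}
\end{align}
The last step holds because $G-\lambda$ is negative before $\tau$ and non-negative after it, while $0\leq\Prob(V>x)\leq1$. The policy (\ref{eq_policy}) has $V\equiv\tau$, which makes both inequalities equalities. Hence it is optimal.

If $g$ is strictly increasing, then $G>\lambda$ after $\tau$. Equality in the last step then forces $\Prob(V>x)=\one_{\{x<\tau\}}$ for almost every $x$, that is, $V=\tau$ almost surely. This gives uniqueness.

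\subsubsection{The average age-penalty}

Let $\lambda_0$ be the value of the ratio in (\ref{opt_ratio}) under zero-wait. Attempt $k$ then takes place with probability $\Prob(M\geq k)$ and covers the ages from $k\bar{n}$ to $(k+1)\bar{n}$. Since $\E[T]=\bar{n}/p_0$ and $p_0\Prob(M\geq k)=\Prob(M=k)$,
\begin{align} \label{eq_zero_wait}
\lambda_0=\sum_{k=1}^\infty\Prob(M=k)\,\frac{1}{\bar{n}}\int_{k\bar{n}}^{(k+1)\bar{n}}g(t)\,dt\leq\E[g(\bar{n}+M\bar{n})]=G(0).
\end{align}
Thus $\left[G^{-1}(\lambda_0)\right]^+=0$, and (\ref{eq_chain}) gives $J_{\lambda_0}(V)\geq J_{\lambda_0}(0)=0$ for every policy. Dividing by $\E[T+V]$ shows that every policy has an average penalty of at least $\lambda_0$. Therefore $\lambda_{FR}^*=\lambda_0$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{thm_causal}} \label{app_causal}

Only (\ref{eq_tail}) needs a new justification. For $x\geq0$, the event $\{V>x\}$ is the disjoint union of
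\begin{align}
E_j=\{M\geq j\}\cap\Big\{\sum_{k<j}W_k\leq x<\sum_{k\leq j}W_k\Big\},\quad j\geq1.
\end{align}
On $E_j$ we have $T\geq T_j\triangleq Y_j+\sum_{k=j+1}^M(X_k+Y_k)$. By causality, $E_j$ is determined before attempt $j$ begins. The subsequent delays and outcomes are independent of it, so the conditional law of $T_j$ given $E_j$ is the unconditional law of $T$. Hence
\begin{align}
\E\left[g(a+x+T)\one_{E_j}\right]\geq\E\left[g(a+x+T_j)\one_{E_j}\right]=G_a(x)\,\Prob(E_j).
\end{align}
Summing over $j$ gives $\E\left[g(a+x+T)\one_{\{V>x\}}\right]\geq G_a(x)\Prob(V>x)$. The chain (\ref{eq_chain}) now applies with $g(a+x+T)$ and $G_a$ in place of $g(\bar{n}+x+M\bar{n})$ and $G$, and the stated policy attains equality. \hfill$\blacksquare$

\end{document}
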